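\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ran}{ran}
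\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cat}{{}^\frown}
\newcommand{\tup}[1]{\langle#1\rangle}

\subjclass[2020]{Primary 03E25; Secondary 03E35, 03E45, 03E55}
\keywords{Countable choice, Dependent Choice, measurable cardinals, ultrapowers, Radin forcing, core model}
\title[Countable Choice and Ill-Founded Ultrapowers]{Countable Choice, Measure Sequences,\\ and Ill-Founded Ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Spector asked for the consistency strength of $\ZF+\AC_\omega$ together with a measurable cardinal whose ultrapower is ill-founded. We determine it exactly when the measurable cardinal is $\omega_1$: it is that of a measurable $\kappa$ below which there are Radin measure sequences of every length less than $\kappa$. For an arbitrary measurable cardinal, we show that the strength lies strictly between $o(\kappa)=\kappa^{++}$ and a $(\kappa+2)$-strong cardinal. In particular, if there is no inner model with a $\mu$-measurable cardinal, then countable choice suffices to prove that $\kappa^\kappa/U$ is well-ordered for every measure $U$ on $\kappa$.
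\end{abstract}
\maketitle

\section{Introduction}
One of the first things we learn about a measure $U$ on a cardinal $\kappa$ is that the ultrapower $\kappa^\kappa/U$ is well-ordered. The proof appeals to choice twice. Dependent Choice ($\DC$) turns a set without a least element into a descending sequence, and countable choice ($\AC_\omega$) selects representatives for the terms of that sequence. Jensen showed that $\AC_\omega$ does not imply $\DC$ (see \cite[Theorem~8.12]{Jech:AC}), so we may ask whether the second appeal can do the work of both. A counterexample would be an ill-founded ultrapower all of whose countable subsets are well-ordered.

Spector \cite{Spector} proved that such a counterexample is consistent, relative to the partition relation $\kappa\to(\kappa)^\kappa$ together with countable choice. He later asked \cite{Spector:FOM} for the consistency strength of the theory
\begin{equation}\tag{$*$}
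\ZF+\AC_\omega+\text{``there is a measure $U$ on some $\kappa$ with $\kappa^\kappa/U$ ill-founded''.}
\end{equation}
It is tempting to guess that one measurable cardinal is enough. That is all it takes to make $\omega_1$ measurable \cite{Jech:omega1}. It is also all it takes to get an ill-founded ultrapower when countable choice is not required, since Bilinsky and Gitik \cite{BG} obtained from it a measurable cardinal carrying no normal measure. We show that the guess is wrong.

Say that $\kappa$ has \textit{property} (R) if it is measurable and, for every $\alpha<\kappa$, some cardinal between $\alpha$ and $\kappa$ carries a Radin measure sequence of length $\alpha$ (Definition~\ref{def:R}). This is weaker than $(\kappa+2)$-strongness.

\begin{theorem*}
The following theories are equiconsistent.
\begin{enumerate}
\item $\ZF+\AC_\omega+{}$``there is a measure $U$ on $\omega_1$ with $\omega_1^{\omega_1}/U$ ill-founded''.
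\item The same theory, with $U$ required to be normal.
\item $\ZFC+{}$``some cardinal has property \textup{(R)}''.
\end{enumerate}
Moreover, $(*)$ implies that there is an inner model with a $\mu$-measurable cardinal. The consistency strength of $(*)$ is therefore strictly above $o(\kappa)=\kappa^{++}$, and strictly below a $(\kappa+2)$-strong cardinal.
\end{theorem*}

For measurable cardinals other than $\omega_1$, we do not determine the exact strength within these bounds.

The first part of the paper constructs a model of (2) from (3). The main point is that a closed subsequence of a Radin generic sequence becomes generic again once its terms are truncated. Read backwards, this lets us insert new points into a generic sequence, and the insertions produce ever smaller elements of the ultrapower. Countable choice holds because any countable family of insertions factors through a single one. Subsequences of generic sequences of this kind have long been used in connection with infinite exponent partition relations; see \cite{Henle}.

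The second part proves the lower bounds. We take the ultrapower of the core model, and study it through its well-founded submodels, which are iterates. If extenders have few generators, countable choice lets us recover an extender used in one of these iterations from an $\omega$-sequence of earlier ones, and this contradicts the maximality of the core model. Recovering measures from $\omega$-sequences of indiscernibles is an idea of Mitchell, and the closest use of it that we know is the lower bound of Hayut and Poveda for the gluing property \cite{HP}. Working with the core model inside relativised $\HOD$s follows Busche and Schindler \cite{BS}.

\subsection{The basic definitions}
A \textit{measure} on an uncountable cardinal $\kappa$ is a non-principal $\kappa$-complete ultrafilter on $\kappa$. It is \textit{normal} if every regressive function is constant on a set in it. A linear order is \textit{ill-founded} if some non-empty subset has no least element. In a forcing notion, $q\leq p$ means that $q$ is stronger, and `generic' means generic over the ground model $V$.

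We recall Radin's measure sequences, working in $\ZFC$ (see \cite{Radin} and \cite[\S5]{Gitik}). A \textit{measure sequence} $u$ consists of a cardinal $\delta_u$ and a sequence $\tup{u(\beta)\mid\beta<\lh(u)}$. Its truncation $u\res\beta$ has the same cardinal and the first $\beta$ terms. If $\lh(u)>0$, we require an elementary embedding $i\colon V\to M$, with $M$ transitive and critical point $\delta_u$, such that for all $\beta<\lh(u)$,
\[u\res\beta\in M\quad\text{and}\quad u(\beta)=\{X\subseteq V_{\delta_u}\mid u\res\beta\in i(X)\}.\]
Let $\cU_0$ be the class of measure sequences. Let $\cU_{n+1}$ consist of those $u\in\cU_n$ all of whose measures concentrate on $\cU_n$, and let $\cU=\bigcap_n\cU_n$. This class is closed under truncation. We write $F(u)=\bigcap_{\beta<\lh(u)}u(\beta)$.

If $\lh(u)<\delta_u$, the definition shows that $u(\gamma)$ concentrates on sequences of length $\gamma$, and that
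\begin{equation}\label{eq:trunc}
X\in u(\beta)\iff\{w\mid w\res\beta\in X\}\in u(\gamma)\qquad(\beta\leq\gamma<\lh(u)).
\end{equation}
A cardinal is \textit{$\mu$-measurable} if it carries a measure sequence of length $2$. Equivalently, it is the critical point of an embedding whose target contains the derived normal measure. This is strictly stronger in consistency strength than $o(\kappa)=\kappa^{++}$; see \cite{Mitchell:hyper}.

\begin{definition}\label{def:R}
A cardinal $\kappa$ has \textit{property} (R) if it is measurable and for every $\alpha<\kappa$ there is $u\in\cU\cap V_\kappa$ with $\lh(u)=\alpha<\delta_u$.
\end{definition}

\begin{remark}\label{rem:strong}
If $w\in\cU$ and $\lh(w)=\delta_w$, then $\delta_w$ has property (R), as $w(\alpha)$ concentrates on witnesses for $\alpha$. If $\lambda$ is $(\lambda+2)$-strong, there is $u\in\cU$ with $\delta_u=\lambda$ and $\lh(u)>\lambda$, by a lemma of Cummings and Woodin (see \cite[\S5.1]{Gitik}). The measure $u(\lambda)$ concentrates on sequences $w$ with $\lh(w)=\delta_w$, so many cardinals below $\lambda$ have property (R).
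\end{remark}

\part{An ill-founded ultrapower of $\omega_1$}
Throughout this part, $V$ is a model of $\ZFC$ in which $\kappa$ has property (R).

\section{Inserting points into Radin sequences}
For an ordinal $\xi>0$, let $r(\xi)$ be the last exponent in its Cantor normal form, and let $r(0)=0$. If $\xi$ is a limit, then $r(\zeta)<r(\xi)$ for all sufficiently large $\zeta<\xi$, and every value below $r(\xi)$ is taken cofinally below $\xi$.

Let $u\in\cU$ with $0<\alpha=\lh(u)<\delta_u$. We write $\RR(u)$ for the Radin forcing of $u$ below the condition $\tup{u,A_0}$, where
\[A_0=\{w\in\cU\cap V_{\delta_u}\mid\lh(w)<\alpha<\delta_w\}.\]
A condition is \textit{pure} if it has the form $\tup{u,A}$, and we identify it with the set $A\in F(u)$. Any intersection of fewer than $\delta_u$ pure conditions is pure. We need two facts about this forcing.

\begin{fact}[Radin \cite{Radin}, Mitchell \cite{Mitchell:club}]\label{fact:radin}\leavevmode
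\begin{enumerate}
\item Every sentence of the forcing language is decided by a pure condition.
\item The generic filters for $\RR(u)$ correspond exactly to the sequences $g=\tup{g(\xi)\mid\xi\leq\omega^\alpha}$ of members of $\cU$, in outer models, such that:
\begin{itemize}
\item $g(\omega^\alpha)=u$, and $\lh(g(\xi))=r(\xi)$ for all $\xi$;
\item the cardinals $\delta_{g(\xi)}$ lie above $\alpha$ and form an increasing continuous sequence;
\item for limit $\xi$, every set in $F(g(\xi))$ contains a tail of $g\res\xi$.
\end{itemize}
A pure condition $A$ belongs to the filter if and only if $g(\xi)\in A$ for all $\xi<\omega^\alpha$.
\end{enumerate}
\end{fact}

Clause (2) is Mitchell's geometric criterion, specialised to short sequences.\footnote{The general criterion asks that a ground model set contain a tail of $g\res\xi$ if \textit{and only if} it is in $F(g(\xi))$. Since $w(\beta)$ concentrates on sequences of length $\beta$, the extra implication says that every length below $\lh(g(\xi))$ occurs cofinally below $\xi$. By induction on $\xi$, this amounts to $\lh(g(\xi))=r(\xi)$.}

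\begin{definition}
An \textit{insertion} is an increasing, continuous and cofinal map $e\colon\omega^\alpha\to\omega^{\alpha'}$ which takes $0$ to $0$ and successors to successors. We extend it by $e(\omega^\alpha)=\omega^{\alpha'}$. An induction shows that $r(\xi)\leq r(e(\xi))$. So if $g$ is a generic sequence of length $\omega^{\alpha'}+1$, we can define
\[g^e(\xi)=g(e(\xi))\res r(\xi).\]
\end{definition}

Insertions are closed under composition, and $(g^f)^e=g^{fe}$.

\begin{lemma}\label{lem:local}
Let $e\colon\omega^\alpha\to\omega^{\alpha'}$ be an insertion and let $\lh(u)=\alpha'$. If $g$ is generic for $\RR(u)$, then $g^e$ is generic for $\RR(u\res\alpha)$. For every pure $A\in\RR(u\res\alpha)$, some pure condition of $\RR(u)$ forces that $A$ is in the filter of $g^e$.
\end{lemma}
\begin{proof}
Only the last requirement in Fact~\ref{fact:radin}(2) needs checking. Let $\xi$ be a limit and $X\in F(g^e(\xi))$, and set
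\[X^*=\{w\mid w\res\beta\in X\text{ for all }\beta<r(\xi)\text{ with }\beta\leq\lh(w)\}.\]
By \eqref{eq:trunc} and completeness, $X^*\in F(g(e(\xi)))$. For all sufficiently large $\zeta<\xi$ we therefore have both $g(e(\zeta))\in X^*$ and $r(\zeta)<r(\xi)$, and so $g^e(\zeta)\in X$. For the second assertion, take $\xi=\omega^\alpha$ and use the pure condition given by $A^*$.
\end{proof}

For an infinite power $\rho$ of $\omega$, define an insertion $c_\rho\colon\omega^\alpha\to\rho\cdot\omega^\alpha$ by letting $c_\rho(\xi)=\rho\cdot\xi+1$ if $\xi$ is a successor, and $c_\rho(\xi)=\rho\cdot\xi$ otherwise. These insertions are universal in the following sense.

\begin{lemma}\label{lem:universal}
If $e\colon\omega^\alpha\to\omega^{\alpha'}$ is an insertion and $\omega^{\alpha'}\leq\rho$, then $c_\rho=fe$ for some insertion $f$.
\end{lemma}
\begin{proof}
Each ordinal below $\omega^{\alpha'}$ can be written uniquely as $e(\xi)+\zeta$ with $e(\xi)+\zeta<e(\xi+1)$. Send it to $c_\rho(\xi)+\zeta$. This map is increasing because $1+\zeta<\rho$. It is continuous and preserves successors because both $e$ and $c_\rho$ have these properties.
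\end{proof}

\section{Products and measures}
Using (R), choose $u_\nu\in\cU\cap V_\kappa$ of length $\nu$, for $0<\nu<\kappa$, such that $\delta_\nu=\delta_{u_\nu}$ exceeds both $\nu$ and $\sup_{\nu'<\nu}\delta_{\nu'}$.

For $1\leq\alpha\leq\eta\leq\lambda\leq\kappa$, let $\PP_\alpha[\eta,\lambda)$ be the product, with Magidor's support \cite{Magidor}, of the forcings $\RR(u_\nu\res\alpha)$ for $\eta\leq\nu<\lambda$. Thus a condition has full support, and all but finitely many of its coordinates are pure. It is \textit{pure} if all of them are. Note that $\PP_\alpha[\eta,\nu)\in V_{\delta_\nu}$. By density, a generic filter for a product of limit length contains a final segment of every pure condition.

We derive the Prikry property and a genericity criterion from a single lemma. A similar criterion for Prikry sequences is due to Fuchs \cite{Fuchs}.

\begin{lemma}\label{lem:descent}
Let $S$ be a forcing with $|S|<\delta_\eta$, and write $S_\nu=S\times\PP_\alpha[\eta,\nu)$. Suppose that the sets $D_\nu\subseteq S_\nu$, for $\eta\leq\nu\leq\lambda$, obey the following rules.
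\begin{enumerate}
\item[(a)] If $\nu<\nu'$, $s\in S_\nu$, and $s\cat A\in D_{\nu'}$ for some pure $A\in\PP_\alpha[\nu,\nu')$, then $s\in D_\nu$.
\item[(b)] If $\nu>\eta$ is a successor and $D_\nu$ is predense below $s\in S_\nu$, then $s\in D_\nu$.
\end{enumerate}
Then there is a pure $A\in\PP_\alpha[\eta,\lambda)$ such that whenever $s\in S_\nu$, $p\leq A\res[\nu,\lambda)$ and $s\cat p\in D_\lambda$, we have $s\in D_\nu$.
\end{lemma}
\begin{proof}
As $|S_\nu|<\delta_\nu$, we can choose a pure $A(\nu)$ which decides, for every $s\in S_\nu$, the statement ``$s\cat q\in D_{\nu+1}$ for some $q$ in the generic filter''. Suppose that $s\cat q\in D_{\nu+1}$ with $q\leq A(\nu)$. Then the decision for $s$ is positive, so $D_{\nu+1}$ is predense below $s\cat A(\nu)$. By (b) and (a), $s\in D_\nu$.

Given $s\cat p\in D_\lambda$ as in the statement, remove the coordinates of $p$ from the top down, using this observation at the finitely many non-pure coordinates and (a) on the intervals between them.
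\end{proof}

\begin{lemma}\label{lem:prikry}
Let $|S|<\delta_\eta$ and let $\varphi$ be a sentence for $S\times\PP_\alpha[\eta,\kappa)$. There is a pure $A$ such that $\tup{s,A}$ decides $\varphi$ for a dense set of $s\in S$.
\end{lemma}
\begin{proof}
Let $D_\nu$ be the set of $s\in S_\nu$ such that $s\cat A\forces\varphi$ for some pure $A$. Rule (a) is clear. Rule (b) holds because we can intersect the witnesses for all the members of $D_\nu$. The same applies to $\lnot\varphi$. By Lemma~\ref{lem:descent}, for densely many $s\in S$ there is a pure $A_s$ such that $\tup{s,A_s}$ decides $\varphi$. Intersect the $A_s$.
\end{proof}

Let $G$ be generic for $\PP_{\alpha'}[\eta,\lambda)$, with sequences $g_\nu$, and let $e\colon\omega^\alpha\to\omega^{\alpha'}$ be an insertion. Let $G^e$ be the set of $p\in\PP_\alpha[\eta,\lambda)$ such that each $p(\nu)$ is in the filter of $g_\nu^e$. This is a filter.

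\begin{proposition}\label{prop:restrict}
The filter $G^e$ is generic. For every pure $A\in\PP_\alpha[\eta,\lambda)$, some pure condition forces $A\in\dot G^e$.
\end{proposition}
\begin{proof}
The second assertion is Lemma~\ref{lem:local} applied to each coordinate. We prove the first by induction on $\lambda$. The successor step follows from Lemma~\ref{lem:local}, since generic filters lying in mutually generic extensions are mutually generic.

Let $\lambda$ be a limit and let $D\subseteq\PP_\alpha[\eta,\lambda)$ be dense. Take $S$ trivial and $D_\lambda=D$. For $\nu<\lambda$, build $D_\nu$ in transfinitely many stages, starting from the empty set and closing under (a) and (b). By Lemma~\ref{lem:descent}, every $D_\nu$ is dense.

Whenever a condition $s$ enters by rule (a), fix a witness $A_s$. Fewer than $\delta_\nu$ of these witnesses involve any given coordinate $\nu$. So there is a pure $A$ which is stronger than every $A_s$ on its domain. By the second assertion, $G^e$ contains $A\res[\nu_0,\lambda)$ for some $\nu_0<\lambda$. By the induction hypothesis, $G^e\res\nu_0$ meets $D_{\nu_0}$.

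Among all $s\in D_\nu\cap G^e\res\nu$ with $\nu_0\leq\nu\leq\lambda$, take one which entered at the earliest stage. It did not enter by (a), since then $s\cat A_s$ would be an earlier example. It did not enter by (b), since the generic filter $G^e\res\nu$ would then contain an earlier example. Hence $\nu=\lambda$ and $s\in D$.
\end{proof}

\begin{definition}
An \textit{object} is a pair $\sigma=\tup{\eta,\alpha}$ with $1\leq\alpha\leq\eta<\kappa$. We put
\[\QQ_\sigma=\Col(\omega,\delta_\eta)\times\PP_\alpha[\eta,\kappa),\qquad\QQ_\sigma\res\lambda=\Col(\omega,\delta_\eta)\times\PP_\alpha[\eta,\lambda).\]
A \textit{morphism} $m\colon\tup{\eta',\alpha'}\to\sigma$, where $\eta<\eta'$, consists of an insertion $e\colon\omega^\alpha\to\omega^{\alpha'}$ and a nice $\Col(\omega,\delta_{\eta'})$-name $\dot z$ for a generic filter on $\QQ_\sigma\res\eta'$. It acts on generic filters by
\[m(h\times G)=\dot z^h\times G^e.\]
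\end{definition}

The result is generic for $\QQ_\sigma$, by Proposition~\ref{prop:restrict} and mutual genericity. For $\lambda\geq\eta'$, the same formula acts on filters restricted to $\lambda$, and $m(y)\res\lambda=m(y\res\lambda)$. It follows that the composite of two morphisms is again given by a morphism.

\begin{remark}\label{rem:abs}
If $h\subseteq\Col(\omega,\delta_\eta)$ is generic, then $V_{\delta_\eta}$ is countable in $V[h]$. Consider an assertion that there are generic filters for finitely many given forcings in $V_{\delta_\eta}$, which contain given conditions, and whose images under given morphisms equal each other or a given filter in $V[h]$. Such an assertion is $\Sigma^1_1$ in a real of $V[h]$. So if it holds in an outer model of $V[h]$, it holds in $V[h]$.
\end{remark}

Fix the ultrapower $j\colon V\to M$ by a normal measure on $\kappa$. Then $j(\QQ_\sigma)=\QQ_\sigma\times\TT_\sigma$, where $\TT_\sigma$ is the part of the product on $[\kappa,j(\kappa))$. For $q\in\QQ_\sigma$, the condition $j(q)$ has the form $\tup{q,A}$ with $A$ pure. Following \cite{Magidor}, for a generic $x\subseteq\QQ_\sigma$ we define
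\[U_x=\{\dot X^x\subseteq\kappa\mid\text{for some $q\in x$ and pure $A\in\TT_\sigma$, }\tup{q,A}\forces^M\kappa\in j(\dot X)\}.\]

\begin{lemma}\label{lem:measure}
$U_x$ is a normal measure on $\kappa$ in $V[x]$. If $x=m(y)$ for a morphism $m$, then $U_x\subseteq U_y$.
\end{lemma}
\begin{proof}
By the form of $j(q)$ and the compatibility of pure conditions, membership in $U_x$ does not depend on the choice of name, and $U_x$ is a proper filter containing the cobounded sets. Lemma~\ref{lem:prikry} applies in $M$ to $\QQ_\sigma\times\TT_\sigma$, so $U_x$ is an ultrafilter.

Let $\dot f$ be a name for a regressive function. One pure $A$ witnesses Lemma~\ref{lem:prikry} for all the sentences $j(\dot f)(\kappa)=\xi$ with $\xi<\kappa$. Given $q$, some $\tup{q',p}\leq\tup{q,A}$ forces one of these sentences, and then so does $\tup{q'',A}$ for some $q''\leq q'$. Hence $U_x$ is normal, and therefore $\kappa$-complete.

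Now let $m\colon\tau\to\sigma$ have insertion $e$, and let $\tup{q,A}$ witness $\dot X^x\in U_x$. Let $\dot Y$ be a $\QQ_\tau$-name for the value of $\dot X$ under the $m$-image of the generic filter. Suppose that $\dot Y^y\notin U_y$. Then some $\tup{q',A'}$ with $q'\in y$ and $A'$ pure forces $\kappa\notin j(\dot Y)$. By Proposition~\ref{prop:restrict} in $M$, there is a $V[y]$-generic $H\subseteq\TT_\tau$ with $A'\in H$ and $A\in H^e$. Since $j(m)=m$,
\[\kappa\in j(\dot X)^{x\times H^e}=j(\dot Y)^{y\times H},\]
a contradiction.
\end{proof}

\begin{lemma}[Amalgamation]\label{lem:amalg}
For $i=1,2$, let $m_i\colon\tau_i\to\sigma$ be a morphism and let $q_i\in\QQ_{\tau_i}$. Suppose that in some forcing extension there are generic filters $y_i\ni q_i$ with $m_1(y_1)=m_2(y_2)$. Then there are morphisms $n_i\colon\tau\to\tau_i$ and a condition in $\QQ_\tau$ which forces, of the generic filter $\dot y$, that $q_i\in n_i(\dot y)$ and $m_1n_1(\dot y)=m_2n_2(\dot y)$.
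\end{lemma}
\begin{proof}
Let $e_i$ be the insertion of $m_i$. By Lemma~\ref{lem:universal} there are insertions $f_i$ into a common $\omega^\alpha<\kappa$ with $f_1e_1=f_2e_2$. Let $\tau=\tup{\eta,\alpha}$, where $\eta<\kappa$ is above $\alpha$ and the first coordinates of the $\tau_i$, and both $q_i$ are pure on $[\eta,\kappa)$.

The filters $y_i\res\eta$ and Remark~\ref{rem:abs} show that there are $\Col(\omega,\delta_\eta)$-names $\dot z_i$ for generic filters on $\QQ_{\tau_i}\res\eta$ such that $q_i\res\eta\in\dot z_i$ and $m_1(\dot z_1)=m_2(\dot z_2)$ are forced. Let $n_i=\tup{f_i,\dot z_i}$. By Proposition~\ref{prop:restrict}, some pure condition forces $q_i\res[\eta,\kappa)\in\dot G^{f_i}$ for both $i$, and it is as required.
\end{proof}

\section{The model}
Let $\CC$ be the forcing whose conditions are the finite sequences
\[\tup{\sigma_0,m_0,\sigma_1,\dots,m_{n-1},\sigma_n,q},\]
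where each $m_k\colon\sigma_{k+1}\to\sigma_k$ is a morphism and $q\in\QQ_{\sigma_n}$. A second condition, ending with $\sigma_l$ and $q'$, is stronger if its chain of morphisms end-extends this one, and $q'$ forces that $q$ belongs to the image of the generic filter under the composite $\sigma_l\to\sigma_n$ (the identity when $l=n$).

Let $\Gamma\subseteq\CC$ be generic, and write $\sigma_n=\tup{\eta_n,\alpha_n}$ for the objects of its chain.

\begin{lemma}\label{lem:density}
For all $n<\omega$ and $\gamma<\kappa$ there is $l>n$ such that $\eta_l>\gamma$, and the insertion of the composite $\sigma_l\to\sigma_n$ is $c_\rho$ for some $\rho\geq\gamma$.
\end{lemma}
\begin{proof}
Take a condition ending with $\sigma_k$ and $q$, where $k\geq n$. Let $e$ be the insertion of $\sigma_k\to\sigma_n$, and choose a large $\rho<\kappa$ and $f$ with $fe=c_\rho$. Choose a large $\eta<\kappa$, a name $\dot z$ for a generic filter on $\QQ_{\sigma_k}\res\eta$ containing $q\res\eta$, and a pure condition forcing $q\res[\eta,\kappa)\in\dot G^f$. These extend the given condition by one step. In particular the generic chain is infinite, and the lemma follows by density.
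\end{proof}

Let $x_n$ be the set of $q$ with $\tup{\sigma_0,\dots,\sigma_n,q}\in\Gamma$. By density, $x_n$ is generic for $\QQ_{\sigma_n}$ and $m_n(x_{n+1})=x_n$. Define
\[\cA=\{\tup{\sigma,m(x_n)}\mid n<\omega\text{ and }m\colon\sigma_n\to\sigma\text{ is a morphism in }V\}.\]
This set contains every $\tup{\sigma_n,x_n}$, and it depends only on a tail of the chain.

If two finite chains end with the same object, exchanging them gives an isomorphism between the corresponding cones of $\CC$. We may therefore replace $\sigma_0,\dots,\sigma_n$ in $\Gamma$ by any other chain from $V$ which ends with $\sigma_n$. The result is a generic filter with the same extension and the same $\cA$. We call this operation \textit{re-rooting}.

Below, formulas may use parameters from $V$ and a predicate for $V$. For $q\in\QQ_\sigma$, write $q\forces^*\varphi$ if the condition $\tup{\sigma,q}\in\CC$ forces $\varphi(\dot x_0,\dot\cA)$.

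\begin{lemma}\label{lem:symmetry}
If $\tup{\sigma,x}\in\cA$, then $V[\Gamma]\models\varphi(x,\cA)$ if and only if $q\forces^*\varphi$ for some $q\in x$. Consequently, every subset of a ground model set which is definable in $V[\Gamma]$ from $x$ and $\cA$ belongs to $V[x]$.
\end{lemma}
\begin{proof}
By re-rooting we may assume that $x=x_0$. It then suffices to show that densely many $q\in\QQ_\sigma$ satisfy $q\forces^*\varphi$ or $q\forces^*\lnot\varphi$. Suppose that no extension of $q_0$ does.

Let $p=\tup{\sigma,\dots,\tau,q'}$ have composite morphism $m$. Call $q\in\QQ_\sigma$ a \textit{reduct} of $p$ if every generic filter containing $q$ equals $m(y)$ for some generic $y\ni q'$ in a further extension. As $m$ induces a complete homomorphism of Boolean completions, any $p\leq\tup{\sigma,q}$ has a reduct below $q$.

Choose $p_1\leq\tup{\sigma,q_0}$ forcing $\varphi(\dot x_0,\dot\cA)$, and a reduct $q_1\leq q_0$ of $p_1$. Choose $p_2\leq\tup{\sigma,q_1}$ forcing the negation, and a reduct $q_2\leq q_1$ of $p_2$. We may assume that both chains contain a morphism. A generic filter containing $q_2$ shows that the composite morphisms and last conditions of $p_1$ and $p_2$ satisfy the hypothesis of Lemma~\ref{lem:amalg}.

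Extend $p_1$ and $p_2$ by the morphisms and the condition given by that lemma. Re-rooting turns a generic filter through the first extension into one through the second, with the same generic extension, the same $\cA$ and the same $x_0$. This is a contradiction.
\end{proof}

Let $N$ be the class of sets which are hereditarily definable in $V[\Gamma]$ from $\cA$, finitely many elements of $\cA$, and elements of $V$. This is a model of $\ZF$ (see \cite{Grigorieff}). Let $\OD_y$ be the class of sets definable from $y$, $\cA$ and elements of $V$. Each element of $N$ is in some $\OD_{x_n}$. By Lemma~\ref{lem:symmetry}, each set of ordinals in $N$ is in some $V[x_n]$.

\begin{proposition}\label{prop:ill}
In $N$, $\kappa=\omega_1$ and there is a normal measure $U$ on $\kappa$ with $\kappa^\kappa/U$ ill-founded.
\end{proposition}
\begin{proof}
The cardinals $\delta_{\eta_n}$ are countable in $N$ and cofinal in $\kappa$, while $\kappa$ is measurable in each $V[x_n]$. So $\kappa=\omega_1^N$. Let
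\[U=\bigcup\{U_x\mid\tup{\sigma,x}\in\cA\}.\]
Then $U\in N$. By Lemma~\ref{lem:measure}, $U$ is the increasing union of the $U_{x_n}$. Every function $\kappa\to\kappa$ in $N$ lies in some $V[x_n]$, so $U$ is a normal measure in $N$.

For $\tup{\sigma,x}\in\cA$ with Radin sequences $g_\nu$, let $f_x(\nu)=\delta_{g_\nu(1)}$ where this is defined, and $0$ elsewhere. The set $Z=\{[f_x]_U\mid\tup{\sigma,x}\in\cA\}$ is in $N$. Suppose that $x=m(x_n)$, where $m$ has insertion $e$, and take $l>n$ as in Lemma~\ref{lem:density}. Then $x$ is the image of $x_l$ under a morphism with insertion $c_\rho e$. Since $c_\rho(e(1))>1$, we have $f_{x_l}(\nu)<f_x(\nu)$ for all $\nu\geq\eta_l$. So $Z$ has no least element.
\end{proof}

\begin{proposition}\label{prop:cc}
$N\models\AC_\omega$.
\end{proposition}
\begin{proof}
Let $\tup{Y_k\mid k<\omega}\in N$ be a sequence of non-empty sets, defined from $x=x_n$, $\cA$ and a parameter in $V$. It suffices to find $l'$ such that every $Y_k$ meets $\OD_{x_{l'}}$. For then reflection and a well-ordering in $V$ of the relevant parameters let us define a choice function from $x_{l'}$ and $\cA$.

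Let $W$ be the set of $\tup{k,\tau,m,q}$, with $m\colon\tau\to\sigma_n$ a morphism and $q\in\QQ_\tau$, such that:
\begin{enumerate}
\item there is $y$ with $\tup{\tau,y}\in\cA$, $q\in y$ and $m(y)=x$; and
\item $Y_k$ meets $\OD_y$ for every such $y$.
\end{enumerate}
Every $k$ occurs in $W$. Indeed, $Y_k$ meets $\OD_{x_l}$ for some $l>n$. This is a statement about $x_l$ and $\cA$, so Lemma~\ref{lem:symmetry} provides a suitable $q\in x_l$. The same lemma gives $W\in V[x]$.

Working in $V[x]$, choose $\tup{k,\tau_k,t_k,q_k}\in W$ for each $k$, and let $e_k$ be the insertion of the morphism $t_k$. As $\kappa$ is regular there, some uncountable cardinal $\gamma<\kappa$ of $V$ exceeds the coordinates of all the $\tau_k$ and is such that all the $q_k$ are pure on $[\gamma,\kappa)$.

Take $l>n$ and $\rho$ as in Lemma~\ref{lem:density} for this $\gamma$, and write $x_l=h\times G$. Let $f_k$ be the insertion with $f_ke_k=c_\rho$ from Lemma~\ref{lem:universal}. The filter $G^{f_k}$ is generic, so it contains a final segment of $q_k$. Since $\kappa$ is regular in $V[x_l]$, there is a single $\gamma'\in[\eta_l,\kappa)$ such that $G^{f_k}$ contains $q_k\res[\gamma',\kappa)$ for every $k$.

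Now take $l'>l$ with $\eta=\eta_{l'}>\gamma'$. Write $x_{l'}=h'\times G'$, and let $d$ be the insertion of $\sigma_{l'}\to\sigma_l$. Then $x\res\eta\in V[h']$, while on $[\eta,\kappa)$ the filters $G$ and $x$ are $(G')^d$ and $(G')^{dc_\rho}$ respectively.

Fix $k$. By (1) and Remark~\ref{rem:abs}, $V[h']$ contains a generic $z_k\subseteq\QQ_{\tau_k}\res\eta$ with $q_k\res\eta\in z_k$ and $t_k(z_k)=x\res\eta$. By mixing, $z_k$ has a nice name which is outright forced to be generic. Hence
\[y_k=z_k\times(G')^{df_k}\]
is the image of $x_{l'}$ under a morphism in $V$. It follows that $\tup{\tau_k,y_k}\in\cA$ and $\OD_{y_k}\subseteq\OD_{x_{l'}}$. Also $q_k\in y_k$, and $t_k(y_k)=x$ because $df_ke_k=dc_\rho$. By (2), $Y_k$ meets $\OD_{x_{l'}}$.
\end{proof}

We have proved the following.

\begin{theorem}[$\ZFC$]\label{thm:upper}
If $\kappa$ has property \textup{(R)}, then some set-generic extension has an inner model of $\ZF+\AC_\omega$ in which $\kappa=\omega_1$ carries a normal measure $U$ with $\kappa^\kappa/U$ ill-founded.\qed
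\end{theorem}

\part{The strength of an ill-founded ultrapower}

\section{Extenders with few generators}
In this section we work in $\ZFC$ and assume that there is no inner model with a $(\lambda+2)$-strong cardinal $\lambda$. By a \textit{$K$-extender} we mean a total extender on the sequence of the core model $K$. An ordinal $\nu$ is a \textit{generator} of an embedding $i\colon K\to K'$ if it is not of the form $i(f)(a)$ with $f\in K$ and $a\in[\nu]^{<\omega}$. The generators of an extender $E$ are those of its ultrapower map $i_E$, and we count them by their order type.

We use the following standard properties of $K$; see \cite[Chapter~8]{Zeman} and also \cite{Schindler}.

\begin{fact}\label{fact:K}\leavevmode
\begin{enumerate}
\item $K$ is a definable inner model of $\ZFC+\GCH$ with a definable well-ordering, and it is unchanged by set forcing.
\item If $F$ precedes $E$ among the $K$-extenders, then $F\in\Ult(K,E)$. Every linear iteration of $K$ by total extenders on the successive sequences is well-founded.
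\item \textup{(Jensen)} Every elementary embedding of $K$ into a transitive class is the map $i_{0\theta}$ of such an iteration $\tup{K_\xi,E_\xi\mid\xi<\theta}$, in which all generators of $E_\xi$ lie below the critical point of $E_{\xi'}$ whenever $\xi<\xi'$.\footnote{Under our assumption extenders do not overlap, so normal iterations have this form.}
\end{enumerate}
\end{fact}

In (3), write $\kappa_\xi$ for the critical point of $E_\xi$. The generators of $i_{0\theta}$ are exactly the generators of the $E_\xi$, and
\[\ran(i_{\xi\theta})=\{i_{0\theta}(f)(a)\mid f\in K,\ a\in[\kappa_\xi]^{<\omega}\}.\]

Suppose that $E$ has critical point $\delta$, and that $g$ enumerates its generators in type $\gamma<\delta$. Let $\hat E=\tup{E_a\mid a\in[\gamma]^{<\omega}}$, where
\[E_a=\{X\in K\mid X\subseteq[\delta]^{|a|},\ g``a\in i_E(X)\}.\]
This sequence has rank below $\delta+\omega$ and yields the same ultrapower as $E$. An inner model of $K$ containing $\hat E$ and $V^K_{\delta+1}$ sees that $|i_E(\delta)|\leq\delta^+$. In particular, $\hat E\notin\Ult(K,E)$, and so by Fact~\ref{fact:K}(2) $\hat E$ determines $E$.

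\begin{lemma}\label{lem:max}
Let $i\colon K\to K'$ be elementary, with $K'$ transitive and critical point $\delta$. If all generators of $i$ are below $(\delta^{++})^{K'}$, then $i=i_E$ for a $K$-extender $E$.
\end{lemma}
\begin{proof}
A second critical point in the iteration would be a generator above $\delta$ which is inaccessible in $K'$.
\end{proof}

\begin{lemma}\label{lem:segments}
Let $E$ be a $K$-extender with critical point $\delta$ and at least $\gamma$ generators, where $0<\gamma<\delta$. Then:
\begin{enumerate}
\item the first $\gamma$ generators lie below $(\delta^{++})^{\Ult(K,E)}$;
\item the hull of these generators and $\ran(i_E)$ collapses to the ultrapower by a $K$-extender $E^\gamma$;
\item if $E$ has more than $\gamma$ generators, then $E^\gamma\in\Ult(K,E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on $\gamma$. Clause (1) is trivial for $\gamma=1$ and at limits, so assume it for $\gamma$. Let $k\colon K'\to\Ult(K,E)$ invert the collapse of the hull. The generators of $k^{-1}\circ i_E$ are the first $\gamma$ generators of $E$, and $k$ fixes them. So Lemma~\ref{lem:max} gives (2).

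Suppose that there is a next generator $\nu$. If $E$ preceded $E^\gamma$, then $\Ult(K,E^\gamma)$ would contain $E$, and hence $\widehat{E^\gamma}$, which is impossible. So $E^\gamma$ precedes $E$, and (3) follows. Finally, $\nu$ is the critical point of $k$, and $\nu<i_E(\delta)=k(i_{E^\gamma}(\delta))$. Thus $\nu\leq i_{E^\gamma}(\delta)$, which has size at most $\delta^+$ in $\Ult(K,E)$. This is (1) for $\gamma+1$.
\end{proof}

In particular, the critical point of a $K$-extender with at least two generators is $\mu$-measurable in $K$. More generators give longer measure sequences.

\begin{lemma}\label{lem:convert}
Work in $K$. Let $E$ be a $K$-extender with critical point $\delta$ and at least $\alpha^+$ generators, where $\omega\leq\alpha<\delta$. Then there is $w\in\cU\cap V_\delta$ with $\lh(w)=\alpha<\delta_w$.
\end{lemma}
\begin{proof}
Replace $E$ by $E^{\alpha^+}$, and let $M=\Ult(K,E)$. For $0<\gamma<\alpha^+$ we have $E^\gamma\in M$, and $M$ is the increasing union of the ranges of the maps $k_\gamma\colon\Ult(K,E^\gamma)\to M$.

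We derive a measure sequence $u$ from $i_E$, showing by induction on $\beta\leq\alpha+1$ that $u\res\beta$ belongs to $M$ and is a measure sequence there. Suppose that $u\res\beta'\in M$ for all $\beta'<\beta$. These all lie in the range of a single $k_\gamma$. As $k_\gamma$ fixes $V_{\delta+1}$ pointwise, they are their own preimages. So $u\res\beta$ is derived from $i_{E^\gamma}$. Since $E^\gamma\in M$ and $V_{\delta+1}\subseteq M$, the model $M$ derives the same sequence from its own ultrapower by $E^\gamma$.

The classes $\cU_n$ of $K$ and $M$ agree on $V_\delta$. Moreover, $u\res\beta\in\cU_n^M$ says exactly that $u(\beta)$ concentrates on $\cU_n$. By induction on $n$, it follows that $u\res\beta$ is in $\cU_n$ in both models, for all $\beta\leq\alpha+1$. Therefore $u(\alpha)$ concentrates on sequences $w$ as required.
\end{proof}

\section{The ultrapower of the core model}
We now work in $\ZF+\AC_\omega$. Let $U$ be a measure on $\kappa$ with $\kappa^\kappa/U$ ill-founded, and assume that there is no inner model with a $(\lambda+2)$-strong cardinal $\lambda$.

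For a set of ordinals $A$, let $W_A$ be the class of sets hereditarily definable from ordinals and the two parameters $U$ and $A$. By Vop\v{e}nka's theorem, each $W_A$ is a set-generic extension of $W_\varnothing$. So these models of $\ZFC$ all have the same core model $K$.

\begin{theorem}\label{thm:lower}
For every $\alpha<\omega_1$ there is a $K$-extender with critical point in $(\alpha,\kappa]$ and at least $\alpha$ generators.
\end{theorem}
\begin{proof}
Suppose that $\alpha$ is a counterexample.

Let $j\colon K\to K^*$ be the ultrapower of $K$ by $U$, formed with \textit{all} functions $\kappa\to K$. It is elementary since $K$ is well-ordered. From now on, ordinals, cardinals and generators are those of $K^*$ and $j$. For a set $X$ of ordinals, let
\[\Hull(X)=\{j(f)(a)\mid f\in K,\ a\in[X]^{<\omega}\}\prec K^*.\]
For an ordinal $z$, $\Hull(z)$ denotes the hull of its predecessors.

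Let $K^*_A\prec K^*$ consist of the elements represented by functions in $W_A$. The ultrapower $M_A$ of $W_A$ by $U\cap W_A$ is well-founded and closed under $\kappa$-sequences in $W_A$, and $K^*_A$ is isomorphic to its core model. By $\AC_\omega$, any countable sequence of elements of $K^*$ has a sequence of representatives in some $W_A$. Hence $K^*$ has no descending $\omega$-sequences, and
\begin{equation}\label{eq:wo}
\text{every well-orderable set of ordinals of $K^*$ is well-ordered by $<$.}
\end{equation}

When $A$ is fixed, we identify $K^*_A$ with the last model $K_\theta$ of the iteration that Fact~\ref{fact:K}(3) provides in $W_A$. By elementarity, for $z\in K^*_A$ the hull of $z$ computed in $K^*_A$ is $\Hull(z)\cap K^*_A$. In particular, being a generator is absolute between the two models.

If $\kappa_\xi<j(\kappa)$, then $\alpha<\kappa_\xi\leq i_{0\xi}(\kappa)$. So $E_\xi$ has fewer than $\alpha$ generators, and by Lemma~\ref{lem:segments} they lie in $[\kappa_\xi,\kappa_\xi^{++})$. For an inaccessible $x<j(\kappa)$, let $G_x$ be the set of generators in $[x,x^{++})$. If $x\in K^*_A$, then either $G_x\cap K^*_A$ is empty, or $x=\kappa_\xi$ for some $\xi$ and $G_x\cap K^*_A$ is the set of generators of $E_\xi$.

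\begin{claim}\label{cl:blocks}
Each $G_x$ is countable and well-ordered.
\end{claim}
\begin{proof}
For $y\in G_x$, consider the order types of the sets $\{y'\in G_x\cap K^*_A\mid y'<y\}$ as $A$ varies. They are all less than $\alpha$, so by $\AC_\omega$ there is a largest one, say $t(y)$. If $y<y'$ in $G_x$, take $A$ attaining $t(y)$ and enlarge it so that $y\in K^*_A$. This shows that $t(y)<t(y')$. So $t$ embeds $G_x$ into $\alpha$.
\end{proof}

Let $\Omega$ be the well-founded part of the ordinals of $K^*$, and let $H=\Hull(\Omega)$. By \eqref{eq:wo}, the ordinals of $H$ are well-ordered. Let $\pi\leq j(\kappa)$ be the least of them which is not in $\Omega$, and put
\[C=\{z<\pi\mid z\notin\Omega\text{ and }\Hull(z)\cap[z,\pi)=\varnothing\}.\]
Every $z\in C$ is a generator, and $H\subseteq\Hull(z)$.

\begin{claim}\label{cl:C}
Every ordinal outside $\Omega$ has an element of $C$ below it. If $z\in C$ and $z,\pi\in K^*_A$, then $z=\kappa_\xi$ and $i_{\xi\theta}(z)=\pi$ for some $\xi$.
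\end{claim}
\begin{proof}
There is no least ordinal outside $\Omega$, so it is enough to find $z\in C$ with $z\leq y$, given $y<\pi$ outside $\Omega$. By \eqref{eq:wo}, $H'=\Hull(\Omega\cup\{y\})$ has a least ordinal $z$ outside $\Omega$. Suppose that $j(f)(a)\in[z,\pi)$ for some $a\in[z]^{<\omega}$. By elementarity there is such an $a$ in $H'$. Then $a\subseteq\Omega$ and $j(f)(a)\in H$, contrary to the choice of $\pi$. So $z\in C$.

For the second assertion, $z\in G_x$ for some $x=\kappa_\xi$. Suppose that $x<z$. Then $x^{++}\in\Hull(z)$, so $x<\pi\leq x^{++}$. Thus $x$ is the largest inaccessible below $\pi$. It follows that $x\in H$, and hence that $x\in\Omega$. But then $C\subseteq G_x$, which contradicts Claim~\ref{cl:blocks}, as $C$ has no least element. So $z=\kappa_\xi$. Now $i_{\xi\theta}(z)$ is the least ordinal of $\Hull(z)\cap K^*_A$ above $z$, and this is $\pi$.
\end{proof}

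Let $z\in C$, and let $g_z$ enumerate $G_z$. Choose $A$ with $G_z\cup\{\pi\}\subseteq K^*_A$, let $z=\kappa_\xi$, and put $F_z=i_{\xi\theta}(E_\xi)$. This extender has critical point $\pi$ and belongs to $\Hull(z)$. For $X\in\Hull(z)$ with $X\subseteq[\pi]^{|a|}$ we have
\[X\in(F_z)_a\iff g_z``a\in X.\]
Indeed, this is clear for $X\in K^*_A$. For each fixed $f$, its validity for all $X=j(f)(b)$ with $b\in[z]^{<\omega}$ is a first-order statement, so it passes to $K^*$. Since $\Hull(z)\prec K^*$, the equivalence determines $\hat F_z$, and so $F_z$ does not depend on $A$. Let $\beta(z)\in\Hull(z)$ be the index of $F_z$ on the sequence of $K^*$.

\begin{claim}\label{cl:limit}
Let $z_0<z_1<\dots$ be a sequence in $C$ which is bounded by an element of $C$. Then it has a supremum $x$ in $K^*$, $x\in C$, and $\beta(z_n)<\beta(x)$ for all but finitely many $n$.
\end{claim}
\begin{proof}
By countable completeness, the pointwise supremum of representatives of the $z_n$ represents their supremum $x$. As $\Hull(x)=\bigcup_n\Hull(z_n)$, we have $x\in C$.

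Suppose, passing to a subsequence, that $\beta(x)\leq\beta(z_n)$ for all $n$. Choose $A$ such that $K^*_A$ contains $\pi$ and includes $G_x$ and all the $G_{z_n}$, and such that $W_A$ has a sequence of representatives for the $z_n$. Write $x=\kappa_\xi$, $z_n=\kappa_{\xi_n}$ and $E=E_\xi$. Then $\xi=\sup_n\xi_n$, and $i_{\xi_n\xi}(z_n)=x$ by Claim~\ref{cl:C}.

We first show that $\hat E\in M_A$. For all large $n$ we have $E=i_{\xi_n\xi}(F^n)$ for some $F^n$. Since $\beta(x)\leq\beta(z_n)$, the extender $F^n$ either precedes $E_{\xi_n}$ or equals it. In the first case $\widehat{F^n}$ lies in $K_{\xi_n+1}$, and so in $K_\theta$, its rank being below all later critical points.

The models $K_\xi$ and $K_\theta$ have the same subsets of $[x]^{|a|}$. If $X$ is one of them, then for all large $n$ we have $X=i_{\xi_n\xi}(X\cap[z_n]^{|a|})$, and therefore
\[X\in E_a\iff X\cap[z_n]^{|a|}\in F^n_a.\]
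When $F^n=E_{\xi_n}$, the right-hand side is equivalent to $g_{z_n}``a\in X$. So $\hat E$ is definable from $K_\theta$ and the sequence whose $n$th term is $z_n$ together with $\widehat{F^n}$ or $g_{z_n}$, according to the case. This sequence is in $M_A$ by closure, and hence so is $\hat E$.

Next, the ultrapower of $K_\theta$ by $\hat E$ is well-founded. As $K_{\xi+1}$ is definable in $K_\xi$ from $E$, the map $i_E$ restricts to an elementary embedding
\[K_{\xi+1}\to\Ult(K_{\xi+1},i_E(E)).\]
Copy the iteration from $K_{\xi+1}$ to $K_\theta$ along this embedding. We obtain an elementary embedding $k$ of $K_\theta$ into a linear iterate of $K$, which is well-founded. The copied critical points exceed $i_E(x)$, so $k$ agrees with $i_E$ on subsets of $[x]^{<\omega}$. Thus $[a,f]\mapsto k(f)(g_x``a)$ embeds the ultrapower into this iterate.

Since $K_\theta$ and $K_\xi$ have the same $V_{x+1}$, their ultrapowers by $\hat E$ agree up to rank $i_E(x)$ and have the same generators. Apply Lemma~\ref{lem:max} inside $M_A$, whose core model is $K_\theta$. It follows that $\hat E\in K_\theta$, and so $\hat E\in K_{\xi+1}=\Ult(K_\xi,E)$. This is impossible.
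\end{proof}

It remains to build a sequence which violates Claim~\ref{cl:limit}. Although $C$ has no descending sequences, countable choice turns long finite descents into an infinite ascent.

\begin{claim}\label{cl:chain}
Let $c\in C$, and let $\lhd$ be a relation on $\{y\in C\mid y\leq c\}$ contained in $<$. Suppose that every element has a $\lhd$-predecessor, and that $y''\leq y'\lhd y$ implies $y''\lhd y$. Then there is a sequence $y_0\lhd y_1\lhd\cdots$.
\end{claim}
\begin{proof}
By $\AC_\omega$, choose for each $k$ a chain $c^k_0\lhd\dots\lhd c^k_k$. The set $S$ of all their terms is countable, and hence well-ordered. Let $y_0=\min S$, and let $y_{n+1}$ be the least $y\in S$ with $y_n\lhd y$. By induction, $y_n$ exists and $y_n\leq c^k_n$ for all $k\geq n$.
\end{proof}

For $y'<y$ in $C$, let $s(y',y)$ be the least ordinal of $H$ which exceeds $\beta(z)$ for all $z\in C\cap(y',y]$. For fixed $y$, these ordinals have a maximum $s(y)$. Otherwise we could use $\AC_\omega$ to choose points $y'$ realising the first $\omega$ values, and they would form a descending sequence. Thus $s(y)$ is the least ordinal of $H$ exceeding $\beta(z)$ for all $z\leq y$ in $C$.

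The function $y\mapsto s(y)$ is non-decreasing and takes values in a well-order. So we can fix $c\in C$ and $s\in H$ such that $s(y)=s$ for all $y\leq c$ in $C$. Call $z\leq c$ in $C$ \textit{bounded} if $\beta(z)\leq\beta<s$ for some $\beta\in H$.

\smallskip
\noindent\textit{Case 1: after decreasing $c$ if necessary, every $z\leq c$ in $C$ is bounded.} Let $y'\lhd y$ mean that $y'<y$ and $s(y',y)=s$. Claim~\ref{cl:chain} gives a sequence $y_0\lhd y_1\lhd\cdots$, whose supremum $x\leq c$ is in $C$. Fix $\beta\in H$ with $\beta(x)\leq\beta<s$. As $s(y_n,y_{n+1})>\beta$, we can choose $z_n\in C\cap(y_n,y_{n+1}]$ with $\beta(z_n)\geq\beta\geq\beta(x)$. This contradicts Claim~\ref{cl:limit}.

\smallskip
\noindent\textit{Case 2: there are arbitrarily small $z\in C$ which are not bounded.} Take one of them. As $\beta(z)\in\Hull(z)$, there is a function $h\colon\pi\to s$ in $H$ with $\beta(z)$ in its range. The supremum of the range belongs to $H$ and is at least $\beta(z)$, so it equals $s$.

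For any $z\leq c$ in $C$, let $\ell(z)$ be the least $\zeta<\pi$ with $\beta(z)\leq h(\zeta)$, computed in $K^*$. Then $\ell(z)\in\Hull(z)$, so $\ell(z)<z$. If $z$ is not bounded, then $\ell(z)\notin\Omega$.

Let $y'\lhd y$ mean that $\ell(z)>y'$ for some $z\in C\cap(y',y]$. By the case hypothesis and Claim~\ref{cl:C}, every element has a $\lhd$-predecessor. Take a sequence $y_0\lhd y_1\lhd\cdots$ with supremum $x\leq c$, and choose witnesses $z_n\in(y_n,y_{n+1}]$. Since $\ell(x)<x$, we have $\ell(x)<y_n<\ell(z_n)$ for all large $n$. For these $n$,
\[\beta(x)\leq h(\ell(x))<\beta(z_n),\]
which again contradicts Claim~\ref{cl:limit}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm:upper} gives the consistency of (2) from that of (3), and (2) implies (1).

Assume $(*)$. If there is an inner model with a $(\lambda+2)$-strong cardinal, then it has a $\mu$-measurable cardinal, and by Remark~\ref{rem:strong} it has a cardinal with property (R). So we may assume that there is none. Theorem~\ref{thm:lower} with $\alpha=2$, together with Lemma~\ref{lem:segments}, gives a $\mu$-measurable cardinal in $K$.

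Suppose in addition that $\kappa=\omega_1$. The ultrapower of $W_\varnothing$ restricts to an embedding of $K$ with critical point $\kappa$, so $\kappa$ is measurable in $K$ by Fact~\ref{fact:K}(3). For infinite $\alpha<\kappa$, the ordinal $(\alpha^+)^K$ is therefore countable. Apply Theorem~\ref{thm:lower} to it, and then Lemma~\ref{lem:convert}. This shows that $\kappa$ has property (R) in $K$, finite lengths being obtained by truncation.

Finally, if $\lambda$ is $(\lambda+2)$-strong, carry out the construction of the first part at some $\kappa<\lambda$. The forcing has size less than $\lambda$, so $V_\lambda^N$ is a set model of $(*)$.
\end{proof}

\section{Some concluding remarks}
Theorem~\ref{thm:lower} can be read as a positive result about choice. In the absence of inner models with a $\mu$-measurable cardinal, $\AC_\omega$ proves that $\kappa^\kappa/U$ is well-ordered for every measure $U$. No construction starting from $o(\kappa)=\kappa^{++}$ can separate $\AC_\omega$ from this instance of $\DC$.

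The two parts also explain each other. Claim~\ref{cl:limit} says that the extender used at a limit point must come after those used just below it. In the model $N$, an insertion can raise the rank of a limit point, and the measure sequence at that point is then lengthened while the ordinal stays fixed. It is \eqref{eq:trunc} which permits this, and it is exactly this lengthening which Claim~\ref{cl:blocks} rules out when extenders have few generators.

When $\kappa>\omega_1$ our bounds do not meet. The lower bound produces extenders with any countable number of generators, whereas the construction uses measure sequences of all lengths below a measurable cardinal.

\begin{question}
Is $(*)$ consistent relative to a single $u\in\cU$ of length $\omega_1$?
\end{question}

\end{document}
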